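\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\id}{{\rm id}}
\newcommand{\FPdim}{{\rm FPdim}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\sHom}{{\rm sHom}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\sRep}{{\rm sRep}}
\newcommand{\sVec}{{\rm sVec}}
\newcommand{\Vect}{{\rm Vec}}
\newcommand{\ot}{\otimes}
\newcommand{\tb}{\mathbin{\widetilde{\boxtimes}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\BB}{\mathbf{B}}
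\newcommand{\MM}{\mathbf{M}}

\begin{document}

\title[A short proof of the Gelaki--Sebbag theorem]{A short proof of the
Gelaki--Sebbag theorem on braided tensor categories with a Lagrangian
subcategory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $W$ be a purely odd complex supervector space of finite dimension. Gelaki
and Sebbag proved that the finite non-degenerate braided tensor categories in
which $\sRep(W)$ is Lagrangian form, up to equivalence, a torsor over
$\ZZ/16\ZZ$, and that exactly half of them are integral. We give a short proof
of this theorem. It rests on the observation that the squared braiding with
$\sRep(W)$ produces anticommuting odd derivations. No classification of
quasi-Hopf algebras, $R$-matrices or module categories is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A tensor subcategory of a finite non-degenerate braided tensor category is
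\emph{Lagrangian} if it is its own centralizer. Such a subcategory is
symmetric, and one may ask how far it determines the category around it.

If the subcategory is $\Rep(G)$ for a finite group $G$, then the ambient
category is a twisted double of $G$ \cite{DGNO1,DGNO2}. Gelaki \cite{G}
extended this to finite group schemes in positive characteristic. If the
subcategory is $\sVec$, then there are sixteen possibilities, which form a
cyclic group $\BB$ under a reduced Deligne product $\tb$
\cite{K,DGNO2,DNO,LKW}.

Gelaki and Sebbag \cite{GS} treated the non-semisimple category $\sRep(W)$,
where $W$ is a purely odd complex supervector space of finite dimension. Let
$\MM(W)$ be the set of finite non-degenerate braided tensor categories having
$\sRep(W)$ as a Lagrangian subcategory, taken, as in \cite{GS}, up to braided
tensor equivalence. The aim of this paper is to give a simpler proof of their
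main result.

\begin{theorem}[{\cite[Theorem 1.1]{GS}}]\label{main}
For every $W$:
\begin{enumerate}
\item The product $\tb$ defines a free and transitive action of
$\BB\cong\ZZ/16\ZZ$ on $\MM(W)$.
\item Exactly $8$ classes in $\MM(W)$ are integral, and exactly $8$ are not.
\end{enumerate}
\end{theorem}

The proof in \cite{GS}, which is the only earlier one we know, begins by
determining the centralizer $\C_0$ of $\sVec$ in $\C\in\MM(W)$ as a braided
category. Pointedness of $\C_0$ is derived from weak integrality,
unimodularity and a generic choice of hyperplanes in $W$. The tensor structure
then comes from the classification of quasi-Hopf algebras with radical of
codimension $2$ \cite{EG}, and the braiding from the classification of
$R$-matrices on Nichols Hopf algebras up to twist \cite{PO,CC}. This allows
one to embed $\C_0$ in $\Z(\sRep(W))$ and so to find a commutative algebra in
$\C$. The proof ends with a non-semisimple version of the theorem on centers
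of graded categories \cite{GNN}.

We never determine $\C_0$. Instead we use the commutative algebra that is
present from the start, the algebra $A$ of functions on $W$. The squared
braiding attaches to each $\varphi\in W^*$ a natural odd derivation
$\psi^\varphi$ on $\C_0$, and naturality forces these derivations to
anticommute (Lemma \ref{psi}). This has two consequences. First, they vanish
on simple objects by Schur's lemma, so $\C_0$ is pointed (Proposition
\ref{simples}). Second, they identify $A$-modules in $\C_0$ with
representations of $W^*$, up to an associator. The associator is even while
the third cohomology of $W$ is odd, so it can be removed (Proposition
\ref{even}). Transitivity then follows by comparing dimensions. Apart from
general theory, we quote only the case $W=0$.

Several ingredients are borrowed. From \cite{GS} we take the grading, the use
of the squared braiding with the universal extension (in a proof for which the
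authors thank Etingof), the idea of detecting the action of $\BB$ by the
self-braiding of an odd object, and the passage to a centralizer of dimension
$4$. The restriction functor in Section \ref{proof} is the one underlying
\cite{GNN}. Taking modules over the function algebra is the method of
\cite{DGNO1}, and Section \ref{modules} is closest to \cite[Section 3]{G},
where functions on a group scheme act on such modules and a quasi-fiber
functor produces a $3$-cocycle. Removing an associator by a cohomology
computation goes back to Drinfeld \cite{Dr}; see also \cite{EG}.

Section \ref{prelim} collects the general facts we use. Section \ref{grading}
constructs the derivations and finds the simple objects. Section \ref{action}
sets up the action of $\BB$ and shows that it is free. Section \ref{modules}
describes the $A$-modules, and Section \ref{proof} completes the proof of
Theorem \ref{main}.

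\section{Preliminaries}\label{prelim}

We work over $\CC$ and use the terminology of \cite{EGNO}. In particular,
tensor functors are exact and faithful, and tensor subcategories are full and
closed under subquotients.

\subsection{Finite tensor categories}\label{ftc}
Tensor functors between finite tensor categories preserve the
Frobenius-Perron dimensions of objects. If $F:\C\to\D$ is a surjective tensor
functor with right adjoint $I$, then
\begin{equation}\label{index}
\FPdim(\C)=\FPdim(\D)\,\FPdim(I(\be))
\end{equation}
\cite[Lemma 6.2.4]{EGNO}. An injective or surjective tensor functor between
categories of equal dimension is an equivalence
\cite[Propositions 6.3.3, 6.3.4]{EGNO}. The center $\Z(\C)$ has dimension
$\FPdim(\C)^2$ \cite[Theorem 7.16.6]{EGNO}.

\subsection{Centralizers}\label{centralizers}
Let $\C$ be a finite braided tensor category, and put
$s_{X,Y}:=c_{Y,X}c_{X,Y}$. The centralizer $\D'$ of a tensor subcategory $\D$
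consists of the objects $X$ with $s_{X,Y}=\id$ for all $Y\in\D$. One calls
$\C$ non-degenerate if $\C'=\Vect$. In that case
\begin{equation}\label{shimizu}
\FPdim(\D)\,\FPdim(\D')=\FPdim(\C),\qquad \D''=\D
\end{equation}
\cite[Theorem 4.9]{Sh}, so a symmetric $\D$ is Lagrangian exactly when
$\FPdim(\D)^2=\FPdim(\C)$. Centers are non-degenerate
(\cite[Proposition 8.6.3]{EGNO}, \cite[Theorem 1.1]{Sh}). Hence every finite
symmetric tensor category is Lagrangian in its center.

The next lemma is standard (see \cite{DMNO} for fusion categories).

\begin{lemma}\label{injective}
Let $F:\C\to\D$ be a braided tensor functor between finite braided tensor
categories. If $\C$ is non-degenerate, then $F$ is injective.
\end{lemma}

\begin{proof}
Replace $\D$ by the image of $F$. Let $I$ be the right adjoint, $L:=I(\be)$,
and $e:F(L)\to\be$ the counit. By adjunction and rigidity,
$f\mapsto(e\ot\id)F(f)$ is a bijection $\Hom(Y,L\ot X)\to\Hom(FY,FX)$. It
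sends $s_{L,X}$ to $s_{\be,FX}(e\ot\id)=e\ot\id$, which is also the image of
the identity. Thus $L\in\C'=\Vect$, and $L=\be$ because $\Hom(\be,L)=\CC$.
By \eqref{index}, $F$ is an equivalence.
\end{proof}

\subsection{Exact commutative algebras}\label{algebras}
Let $A$ be a commutative algebra in a finite braided tensor category $\C$,
with $\Hom(\be,A)=\CC$, and let $\C_A$ be its category of right modules.
Suppose that $A$ is \emph{exact}, i.e., $Q\ot M$ is projective in $\C_A$ for
all $M\in\C_A$ and all projective $Q\in\C$. Then $(\C_A,\ot_A)$ is a finite
tensor category, and $X\mapsto X\ot A$ is a surjective tensor functor which
lifts to a braided tensor functor $\C\to\Z(\C_A)$ (\cite[Section 8.8]{EGNO};
see also \cite{SY}). Its right adjoint is the forgetful functor, so
\begin{equation}\label{dimmod}
\FPdim(\C_A)=\FPdim(\C)/\FPdim(A).
\end{equation}
If $A\in\C'$, then the braiding of $\C$ descends to $\C_A$.

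\subsection{Odd morphisms}\label{odd}
Let $S\in\sVec$ be the odd line, and let $\D$ be a tensor category with a
braided tensor functor $\sVec\to\Z(\D)$. A \emph{morphism $X\to Y$ of parity}
$a\in\{0,1\}$ is an ordinary morphism $S^{\ot a}\ot X\to Y$. These form a
supervector space $\sHom(X,Y)$. They are composed by means of
$S\ot S\cong\be$. To tensor them, one first moves the copy of $S$ belonging to
the second factor into place by the half-braiding. Since $c_{S,S}=-\id$, the
usual sign rule holds:
\begin{equation}\label{sign}
(f\ot g)(f'\ot g')=(-1)^{|g||f'|}\,ff'\ot gg'.
\end{equation}
This is the monoidal supercategory attached to $\D$ \cite[Section 1]{BE}. The
identity of $S$ defines an odd isomorphism $\zeta:\be\to S$.

\subsection{The tensor category $\sRep(W)$}\label{srep}
Put $n:=\dim W$, and let $\E:=\sRep(W)$ be the symmetric category of finite
dimensional supermodules over the Hopf superalgebra $\wedge W$, in which $W$
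is primitive. Its simple objects are $\be$ and $S$, and $\FPdim(\E)=2^{n+1}$.

Let $A:=\wedge W^*$, with $W$ acting by contractions. This is a commutative
algebra in $\E$, dual as an object to the regular module. So its socle is
$\be$, and every object of $\E$ embeds in a sum of copies of $A$ and $S\ot A$.
A nonzero ideal of $A$ in $\E$ contains the socle, so $A$ is simple as an
$A$-module. The elements of degree $\le1$ form a subobject $U\subset A$, with
an exact sequence
$$
0\to\be\xrightarrow{\iota}U\xrightarrow{\pi}W^*\ot S\to0
$$
in which $W^*$ is just a multiplicity space. Since $A$ is a quotient of
$U^{\ot n}$, the objects $U$ and $S$ generate $\E$. For $0\ne\varphi\in W^*$,
the span $U_\varphi$ of $1$ and $\varphi$ is a nonsplit extension of $S$ by
$\be$.

We write $\Lambda$ for $\wedge W^*$ regarded as a Hopf superalgebra, so that
its supermodules form $\sRep(W^*)$. The cobar complex $\Lambda^{\ot\bullet}$
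has differential
$$
dx=1\ot x+\sum_{i=1}^k(-1)^i\Delta_i(x)+(-1)^{k+1}x\ot1,
\qquad x\in\Lambda^{\ot k},
$$
where $\Delta_i$ is the coproduct in the $i$th factor. It computes
$\Ext^\bullet_{\wedge W}(\CC,\CC)$. By the Koszul resolution, its $k$th
cohomology is the ordinary symmetric power ${\rm Sym}^k(W^*)$, which has
parity $k$. In particular,
\begin{equation}\label{H3}
\text{every even $3$-cocycle is $dj$ for some even $j\in\Lambda^{\ot2}$.}
\end{equation}

\section{The $\ZZ/2\ZZ$-grading and the odd derivations}\label{grading}

From now on, $\C$ is a finite non-degenerate braided tensor category in which
$\E$ is Lagrangian. Since $S$ is invertible of order $2$, we have
$s_{S,X}=\id_S\ot e_X$ for a tensor automorphism $e$ of the identity functor
with $e^2=\id$. This gives a grading $\C=\C_0\oplus\C_1$, where $e=(-1)^i$ on
$\C_i$. Here $\E\subset\C_0=\sVec'$, and \eqref{shimizu} gives
$$
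\FPdim(\C)=2^{2n+2},\qquad\FPdim(\C_0)=2^{2n+1},\qquad\C_0'=\sVec.
$$
In particular $\C_1\neq0$.

For $X\in\C_0$, the endomorphism $s_{U,X}$ of $U\ot X$ induces the identity on
the subobject $X$ and on the quotient $W^*\ot S\ot X$. Hence
$$
s_{U,X}-\id=(\iota\ot\id)\,\psi_X\,(\pi\ot\id)
$$
for a unique $\psi_X:W^*\ot S\ot X\to X$. Evaluating at $\varphi\in W^*$, we
get an odd endomorphism $\psi^\varphi_X$ of $X$ which is linear in $\varphi$.

\begin{lemma}\label{psi}
Let $X,Y\in\C_0$.
\begin{enumerate}
\item We have $\psi_X=0$ if and only if $X\in\E$. If $\varphi\ne0$, then
$\psi^\varphi$ is nonzero on some object of $\C_0$.
\item $\psi^\varphi_{X\ot Y}=\psi^\varphi_X\ot\id+\id\ot\psi^\varphi_Y$, with
tensor products as in \ref{odd}.
\item $\psi^\varphi_Yf=(-1)^{|f|}f\psi^\varphi_X$ for every homogeneous
$f\in\sHom(X,Y)$. In particular, the $\psi^\varphi_X$, $\varphi\in W^*$,
anticommute and square to zero.
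\end{enumerate}
\end{lemma}

\begin{proof}
(1) The equation $\psi_X=0$ says that $X$ centralizes $U$, i.e., that
$X\in\E'=\E$. Likewise, if $\psi^\varphi$ vanished on $\C_0$, then the
nonsplit extension $U_\varphi$ would lie in $\C_0'=\sVec$.

(2) By the hexagon axioms, $s_{U,X\ot Y}-\id$ equals
$$
(s_{U,X}-\id)\ot\id_Y+
(c_{X,U}\ot\id_Y)\bigl(\id_X\ot(s_{U,Y}-\id)\bigr)(c_{U,X}\ot\id_Y).
$$
Move $\iota$ and $\pi$ through the braidings by naturality. This gives
$$
\psi^\varphi_{X\ot Y}=\psi^\varphi_X\ot\id_Y+
(\id_X\ot\psi^\varphi_Y)(c_{S,X}\ot\id_Y)
$$
as ordinary morphisms $S\ot X\ot Y\to X\ot Y$, which is the claim.

(3) For even $f$ this is naturality of the braiding. An odd $f$ is
$\zeta\ot\id_X$ followed by an even morphism, so it remains to treat
$\zeta\ot\id_X$. By (1) and (2),
$\psi^\varphi_{S\ot X}=\id_S\ot\psi^\varphi_X$, and \eqref{sign} gives the
required sign. For the last assertion take $f=\psi^{\varphi'}_X$.
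\end{proof}

\begin{proposition}\label{simples}
The simple objects of $\C_0$ are $\be$ and $S$. If $X\in\C_1$ is simple, then
every simple object of $\C_1$ is isomorphic to $X$ or $S\ot X$.
\end{proposition}

\begin{proof}
Let $Y\in\C_0$ be simple. Each $\psi^\varphi_Y$ squares to zero, so it is not
invertible, so it is zero by Schur's lemma. Thus $Y\in\E$. A simple
$Y\in\C_1$ is a quotient of $(Y\ot X^*)\ot X$, and $Y\ot X^*\in\C_0$ has only
$\be$ and $S$ as composition factors.
\end{proof}

\section{The action of the group $\BB$}\label{action}

Put $\BB:=\MM(0)$. Every $\B\in\BB$ is a fusion category, because
$\B_0=\sVec$ makes $\be$ projective.

For $\B\in\BB$, the object $S\boxtimes S$ generates a copy $\T$ of
$\Rep(\ZZ/2\ZZ)$ in $\C\boxtimes\B$, with centralizer
$$
\T'=(\C_0\boxtimes\B_0)\oplus(\C_1\boxtimes\B_1).
$$
Let $R=\be\oplus(S\boxtimes S)\in\T$ be the algebra of functions on
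$\ZZ/2\ZZ$. It is separable, hence exact. One defines $\C\tb\B:=(\T')_R$.

We take the case $W=0$ as known. The set $\BB$ consists of $8$ pointed
categories and $8$ Ising categories, and in the latter the simple object of
$\B_1$ has dimension $\sqrt2$ \cite[Appendices A, B]{DGNO2}. Under $\tb$ it is
a cyclic group of order $16$ with unit $\Z(\sVec)$ \cite{K,DNO,LKW}.

Put $\C^+:=\C$, and let $\C^-$ be $\C$ with the braiding multiplied by $-1$ on
$\C_1\times\C_1$.

\begin{lemma}\label{act}
The product $\tb$ defines an action of $\BB$ on $\MM(W)$, and
$\C\tb\Z(\sVec)^\pm\cong\C^\pm$.
\end{lemma}

\begin{proof}
If an $R$-module centralizes all free modules, then its underlying object lies
in $\T''=\T$, so it is a multiple of $R$. Thus $\C\tb\B$ is non-degenerate. An
$R$-module in $\C_0\boxtimes\B_0$ is free on its component in
$\C_0\boxtimes\be$, so $\C\tb\B$ contains $\C_0$, and hence $\E$. By
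\eqref{shimizu} and \eqref{dimmod} it has the same dimension as $\C$, so $\E$
is Lagrangian in it.

For $\B=\Z(\sVec)^\pm$, a simple $h\in\B_1$ satisfies $h\ot h\cong\be$ and
$c_{h,h}=\pm\id$, so it generates $\Rep(\ZZ/2\ZZ)$ or $\sVec$, respectively.
Therefore $(\C_0\boxtimes\be)\oplus(\C_1\boxtimes h)$ is a copy of $\C^\pm$ in
$\T'$. Every $R$-module is free on its component in this copy, whence
$\C\tb\B\cong\C^\pm$. In particular, the unit of $\BB$ acts trivially.

For $\B,\D\in\BB$, both $(\C\tb\B)\tb\D$ and $\C\tb(\B\tb\D)$ are the category
of modules in $\bigoplus_i\C_i\boxtimes\B_i\boxtimes\D_i$ over the function
algebra of the Tannakian subcategory generated by $S\boxtimes S\boxtimes\be$
and $\be\boxtimes S\boxtimes S$.

Finally, $\C\tb\B$ depends on $\E\subset\C$ only through $S$. For $n\geq1$,
Proposition \ref{simples} shows that $S$ is the only simple object other than
$\be$ with $\Ext^1(S,\be)\ne0$. So every equivalence preserves $S$, and $\tb$
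is well defined on equivalence classes.
\end{proof}

\begin{theorem}\label{free}
The group $\BB$ acts freely on $\MM(W)$.
\end{theorem}

\begin{proof}
We may assume $n\ge1$, so that equivalences preserve $S$ and the grading. It
suffices to prove $\C^-\not\cong\C$. Indeed, by Lemma \ref{act} the element
$\Z(\sVec)^-$ then has order $2$ and fixes no class, while every nontrivial
subgroup of $\ZZ/16\ZZ$ contains the element of order $2$.

Let $X\in\C_1$ be simple. For $L\in\{\be,S\}$, the space
$$
\Hom(X\ot X,L)\cong\Hom(X,L\ot X^*)
$$
has dimension at most $1$, and by Proposition \ref{simples} it is nonzero for
some $L$. Take $L=\be$ if possible and $L=S$ otherwise, and let
$\lambda\in\CC^\times$ be the scalar by which $c_{X,X}$ acts on this line. The
only other choice for $X$ is $S\ot X$, and
$$
c_{S\ot X,S\ot X}=(\id\ot c_{S,X}\ot\id)(c_{S,S}\ot c_{X,X})
(\id\ot c_{X,S}\ot\id).
$$
Since $c_{S,X}=-c_{X,S}^{-1}$ and $c_{S,S}=-\id$, this is conjugate to
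$c_{X,X}$. So $\lambda$ depends only on the equivalence class of $\C$. Passing
to $\C^-$ changes its sign.
\end{proof}

\section{Modules over the algebra of functions on $W$}\label{modules}

Let $A\in\E\subset\C$ be as in \ref{srep}. Put $\A:=\C_A$ and
$\A_i:=(\C_i)_A$, so that $\A=\A_0\oplus\A_1$.

\begin{lemma}\label{exact}
The simple objects of $\A_0$ are $A$ and $S\ot A$, and $A$ is exact in $\C$.
The finite tensor categories $\A$ and $\A_0$ have dimensions $2^{n+2}$ and
$2^{n+1}$.
\end{lemma}

\begin{proof}
The modules $A$ and $S\ot A$ are simple, and their socles in $\C$ differ. By
Proposition \ref{simples}, a nonzero $M\in\A_0$ receives a nonzero morphism
from $\be$ or $S$, hence a nonzero module map from $A$ or $S\ot A$. This
proves the first claim.

Let $Q\in\C$ be projective. For $M\in\A_0$, the module $Q\ot M$ is an iterated
extension of the projective modules $Q\ot A$ and $Q\ot S\ot A$, so it is
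projective. For $M\in\A_1$, choose $0\ne X\in\C_1$. The surjection
$Q\ot X^*\ot X\to Q$ splits, so $Q\ot M$ is a summand of
$(Q\ot X^*)\ot(X\ot M)$, which is projective by the previous case. The
dimensions are given by \eqref{dimmod}.
\end{proof}

\begin{proposition}\label{even}
There is a tensor equivalence $\A_0\cong\sRep(W^*)$.
\end{proposition}

\begin{proof}
We apply \ref{odd} to $\sVec\subset\C_0\to\Z(\A_0)$. Let $M\in\A_0$ have
action $\mu:M\ot A\to M$. Since $\psi_A=0$, Lemma \ref{psi} gives
$\psi^\varphi_M\mu=\mu(\psi^\varphi_M\ot\id)$, so $\psi^\varphi_M$ is an odd
endomorphism of $M$ in $\A_0$. Parts (2) and (3) of Lemma \ref{psi} remain
true in $\A_0$, as $M\ot_AN$ is a quotient of $M\ot N$. For $\varphi\ne0$, the
derivation $\psi^\varphi$ is nonzero on some free module, because
$\psi^\varphi_{X\ot A}=\psi^\varphi_X\ot\id$. In the rest of the proof, $\ot$
and $\be$ refer to $\A_0$.

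Let $p:P\to\be$ be a projective cover in $\A_0$. The other simple object has
projective cover $S\ot P$, so $P$ has length $\FPdim(\A_0)/2=2^n$. Define an
exact faithful functor
$$
G:\A_0\to\sRep(W^*),\qquad G(M):=\sHom(P,M),\qquad
\varphi\cdot x:=\psi^\varphi_Mx.
$$
This is an action of $\Lambda$ because the $\psi^\varphi_M$ anticommute.

\smallskip
\emph{Step 1: $G$ preserves tensor products.} Choose an even
$\delta:P\to P\ot P$ with $(p\ot p)\delta=p$, and put
$$
J:G(M)\ot G(N)\to G(M\ot N),\qquad x\ot y\mapsto(x\ot y)\delta.
$$
By \eqref{sign}, $J$ is natural for morphisms of both parities, and so by
Lemma \ref{psi}(2) it is $\Lambda$-linear. It is bijective for $M=N=\be$,
hence, using $\zeta$, for all simple $M,N$. By exactness it is always
bijective.

\smallskip
\emph{Step 2: $G$ is an equivalence.} Since $P\oplus(S\ot P)$ is a projective
generator, $\sHom(P,-)$ identifies $\A_0$ with the finite dimensional right
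supermodules over $H:=\sHom(P,P)$, and $\dim H=2^n$. Let $\rho:\Lambda\to H$
be the homomorphism $\varphi\mapsto\psi^\varphi_P$. By Lemma \ref{psi}(3),
$$
a\cdot x=(-1)^{|a||x|}\,x\rho(a),\qquad a\in\Lambda,\ x\in G(M).
$$
So we must show that $\rho$ is bijective. As $\dim\Lambda=2^n$, it is enough
to show that no nonzero $a\in\Lambda$ kills all $G(M)$. By Step 1, the matrix
coefficients of the $G(M)$ span a unital subalgebra of
$\Lambda^*\cong\wedge W$. No nonzero $\varphi\in W^*$ kills all $G(M)$, so
this subalgebra maps onto $\wedge W/\wedge^{\ge2}W$. It is therefore all of
$\wedge W$, as required.

\smallskip
\emph{Step 3: $J$ can be made associative.} Consider the even automorphism
$$
\bigl(J(\id\ot J)\bigr)^{-1}J(J\ot\id)
$$
of $G(L)\ot G(M)\ot G(N)$, the associativity constraint of $\A_0$ being
understood. By Step 2, $G(P)$ is the free $\Lambda$-module on $\id_P$, so this
automorphism sends $\id_P^{\ot3}$ to $\Phi\cdot\id_P^{\ot3}$ for an even
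$\Phi\in\Lambda^{\ot3}$. By naturality for morphisms of both parities, it is
the action of $\Phi$ for all $L,M,N$. Thus $\Phi$ is invertible, and the
pentagon axiom of $\A_0$ reads
$$
(1\ot\Phi)\,\Delta_2(\Phi)\,(\Phi\ot1)=\Delta_3(\Phi)\,\Delta_1(\Phi).
$$
It follows that $\Phi$ has constant term $1$. All five factors are even
elements of a supercommutative algebra, so they commute, and taking logarithms
gives $d(\log\Phi)=0$. By \eqref{H3}, $\log\Phi=dj$ with $j\in\Lambda^{\ot2}$
even. The isomorphism $J\circ\exp(j)$ is again natural and $\Lambda$-linear,
and for it $\Phi$ is replaced by $\Phi\exp(-dj)=1$. It is therefore a tensor
structure on $G$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{proof}

By \ref{centralizers}, $\Z(\E)\in\MM(W)$. In view of Lemma \ref{act} and
Theorem \ref{free}, part (1) of Theorem \ref{main} reduces to the following
statement.

\begin{proposition}
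There is $\B\in\BB$ with $\C\tb\B\cong\Z(\E)$.
\end{proposition}

\begin{proof}
By Lemma \ref{injective}, the free module functor embeds $\C$ in $\Z(\A)$. Let
$\B$ be its centralizer. By \eqref{shimizu},
$$
\FPdim(\B)=2^{2n+4}/2^{2n+2}=4,
$$
and $\B$ is non-degenerate because $\B\cap\B'=\B\cap\C=\Vect$.

Let $\varepsilon\in\Z(\A)$ be the unit object with half-braiding $(-1)^i$ on
$\A_i$. The squared braiding of $\varepsilon$ with an object of $\Z(\A)$ is
$(-1)^i$ exactly when the underlying object lies in $\A_i$. Put
$g:=S\ot\varepsilon$. Both $S$ and $\varepsilon$ have squared braiding
$(-1)^i$ with $\C_i$, so $g\in\B$. Moreover, $g\ot g\cong\be$ and
$c_{g,g}=-\id$. Hence $g$ generates a copy of $\sVec$ in $\B$, which is
Lagrangian by dimension. Thus $\B\in\BB$.

Since $\B$ centralizes $S$, its grading is given by the squared braiding with
$\varepsilon$. So the objects of $\B_i$, like those of $\C_i$, have underlying
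objects in $\A_i$. Consequently the braided tensor functor
$\ot:\C\boxtimes\B\to\Z(\A)$ takes $\T'=\bigoplus_i\C_i\boxtimes\B_i$ to
objects lying over $\A_0$. Restricting their half-braidings to $\A_0$, we
obtain a braided tensor functor
$$
\Theta:\T'\to\Z(\A_0).
$$
It sends $S\boxtimes g$ to the restriction of $\varepsilon$, which is $\be$.
So $\Theta(R)$ is the algebra $\be\times\be$. Projecting onto one factor, we
get a braided tensor functor
$$
\C\tb\B=(\T')_R\to\Z(\A_0),\qquad N\mapsto\Theta(N)\ot_{\Theta(R)}\be.
$$
It is injective by Lemma \ref{injective}, and both sides have dimension
$2^{2n+2}$, so it is an equivalence. Finally, $\Z(\A_0)\cong\Z(\E)$ by
Proposition \ref{even}, since $W^*\cong W$.
\end{proof}

It remains to prove part (2). By Proposition \ref{simples}, the simple objects
of $\C_0$ have dimension $1$, and those of $\C_1$ have a common dimension,
which is an algebraic integer. So for any nonzero $N\in\C_1$, the category
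$\C$ is integral if and only if $\FPdim(N)$ is rational. By part (1),
$\C\cong\Z(\E)\tb\B$ for a unique $\B\in\BB$. Take for $N$ the free $R$-module
on $X\boxtimes Y$, with $X\in\Z(\E)_1$ and $Y\in\B_1$ simple. Its dimension is
$\FPdim(X)\FPdim(Y)$. The first factor is an integer, since $\Z(\E)$ has a
tensor functor to $\E$. The second is $1$ for the $8$ pointed categories $\B$
and $\sqrt2$ for the $8$ Ising categories. This proves Theorem \ref{main}.
\qed

\end{document}
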